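\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor1}{Corollary 1}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Kcal}{\mathcal{K}}
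\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\gp}{\mathfrak{g}/\mathfrak{p}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\Car}{\mathsf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\slope}{sl}

\title{The weights in which $\mu$-ordinary Hasse invariants lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koskivirta and Wedhorn attached to every $\mathcal Z$-ample character $\lambda$ a $\mu$-ordinary Hasse invariant of weight $N_\mu\lambda$ on the special fiber of a Shimura variety of Hodge type. For proper Shimura varieties we show that all these sections exist over the integral model, in the same weight, when $p>h+1$, where $h$ is the Coxeter number. This fails for every odd $p\leq h$. The line bundles involved need not be nef modulo $p$. At every odd prime of good reduction, we show that a Hasse invariant has a liftable power if and only if its weight is $\mathcal Z$-ample.
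\end{abstract}

\maketitle

\section*{Introduction}

For $p\geq 5$, the Hasse invariant of the modular curve is the reduction of the Eisenstein series $E_{p-1}$ (\cite[\S2.1]{Ka1}). In this article we prove the corresponding statement for the $\mu$-ordinary Hasse invariants of proper Shimura varieties of Hodge type, in all their weights.

These invariants were constructed in characteristic $p$ by Koskivirta and Wedhorn (\cite{KW}). Goldring and Koskivirta extended the construction to all Ekedahl--Oort strata (\cite{GK}), and Koskivirta determined the cone of all weights of $\mu$-ordinary Hasse invariants (\cite[Th.~1]{Ko}). Lifts to characteristic zero in the original weight have been obtained for particular groups. B\"ocherer and Nagaoka treated Siegel forms of genus $g$ for $p\geq g+3$ (\cite{BN}), and Goren treated Hilbert modular forms under a condition on zeta values (\cite{Go}). See also \cite{Be} for Picard surfaces and \cite{BoLi} for curves in Hilbert modular varieties. For powers of the Hodge bundle one can use vanishing theorems, as Lan and Suh do for cusp forms when $p$ is at least the dimension (\cite{LS}). For a general weight that route is closed, as we explain below.

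\subsection*{Shimura varieties and $G$-zips}
Let $(\mathbf G,X)$ be a Shimura datum of Hodge type, $p$ an odd prime and $K$ a neat level which is hyperspecial at $p$. Put $k=\overline\FF_p$ and let $\Zb$ be its ring of Witt vectors. Let $\Scal_K$ be the canonical integral model over $\Zb$ (\cite{Ki1}) and $S_K$ its special fiber. \emph{We assume that $\Scal_K$ is proper.} Write $G$ for the reductive $\FF_p$-group attached to $K$, and $h$ for the largest Coxeter number of a simple factor of $G^{\rm ad}_k$. Thus $h=n$ for a unitary group in $n$ variables over any totally real field.

There is a smooth morphism $\zeta\colon S_K\to\GZip^\mu$ (\cite{Zh}). A character $\lambda$ of the centralizer $L$ of $\mu$ gives compatible line bundles $\Vscr(\lambda)$ on $\GZip^\mu$ and on $\Scal_K$. A \emph{Hasse invariant of weight $\lambda$} is a section of $\Vscr(\lambda)$ on $\GZip^\mu$ whose non-vanishing locus is the open stratum. We denote it and its pull-back to $S_K$ by $\Ha_\lambda$. By \cite[Th.~1]{KW}, there is an explicit integer $N_\mu$ such that $\Ha_{N_\mu\lambda}$ exists for every $\mathcal Z$-ample $\lambda$ (see \S\ref{notation} and \S\ref{divisors}). We say that a section over $S_K$ \emph{lifts} if it is the reduction of a section over $\Scal_K$.

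\subsection*{Lifting Hasse invariants}
Our main result keeps the hypothesis on $\lambda$ and the exponent of \cite[Th.~1]{KW}.

\begin{thm1}[Th.~\ref{main}, Prop.~\ref{counter}]
If $p>h+1$, then for every $\mathcal Z$-ample $\lambda\in X^*(L)$ the Hasse invariant $\Ha_{N_\mu\lambda}$ lifts to $H^0(\Scal_K,\Vscr(N_\mu\lambda))$. Conversely, for every integer $h$ and every odd prime $p\leq h$, there is a proper unitary Shimura variety with Coxeter number $h$ for which this assertion is false.
\end{thm1}

The bound does not depend on the level or on the dimension. For $h=2$ it reads $p\geq5$. Since the Hodge line bundle $\omega$ comes from a $\mathcal Z$-ample character $\lambda_\omega$, we obtain:

\begin{cor1}
If $p>h+1$, there is a section of $\omega^{N_\mu}$ over $\Scal_K$ whose non-vanishing locus meets $S_K$ exactly in the $\mu$-ordinary locus.
\end{cor1}

The cone found in \cite{Ko} is in general larger than the $\mathcal Z$-ample cone. The next theorem shows that lifting singles out the smaller one. Let $\kappa$ be the weight of the canonical bundle.

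\begin{thm2}[Th.~\ref{powers}, Th.~\ref{ordinary}]
Let $p$ be any odd prime of good reduction and $\Ha_\lambda$ a Hasse invariant.
\begin{enumerate}
\item Some power of $\Ha_\lambda$ lifts if and only if $\lambda$ is $\mathcal Z$-ample. In that case all large powers lift.
\item If the conjugacy class of $\mu$ is defined over $\FF_p$ and $\lambda-\kappa$ is $\mathcal Z$-ample, then $\Ha_\lambda$ itself lifts.
\end{enumerate}
\end{thm2}

In the examples of Th.~1, no Hasse invariant of weight smaller than $\kappa$ lifts. Both theorems are false without properness (Rmk.~\ref{hilbert}). We do not decide the borderline case $p=h+1$ of Th.~1, nor whether Th.~2(2) holds without the condition on $\mu$.

\subsection*{Torsion classes}
A $\mathcal Z$-ample line bundle is ample on the generic fiber, but need not be nef on $S_K$. On a quaternionic surface with $p$ inert, for instance, the weight $(k_1,k_2)$ has negative degree on a supersingular curve once $k_1>pk_2$. So neither Kodaira nor Serre vanishing applies, even to lift a large power.

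By duality, a section lifts if it is orthogonal to certain torsion classes. We show that the Hodge--Tate period map lifts Hasse invariants of dominant weight to finite covers of $\Scal_K$, modulo any power of $p$. The idea of regarding its coordinates as Hasse invariants is Scholze's (\cite{Sc}). Bhatt's vanishing theorem (\cite{Bh}), used in the manner of \cite[\S7]{BMP}, then shows that a torsion class is killed by Frobenius after multiplication by a suitable Hasse invariant. At an ordinary prime this suffices, because Hasse invariants are fixed by the Cartier operator; this case is close in spirit to Hida's control theorem.

At the other primes we prove that Frobenius is injective in the relevant weight. We split the Cartier operator for $p>h$, using the gerbe of Drinfeld and Bhatt--Lurie (\cite{BL}; see \cite{Pe} for other splittings obtained from it). We then iterate Frobenius as in \cite{DI} and \cite{Ar}, keeping track of each $\FF_p$-simple factor of $G$ separately.

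Section~1 collects facts on automorphic line bundles. In \S2 we study finite covers and prove Th.~2(1). The injectivity of Frobenius is the subject of \S3. The last section contains the proofs of Th.~2(2) and Th.~1.

\section{Automorphic line bundles}

\subsection{Notation}\label{notation}
It suffices to work on one connected component $\Scal$ of $\Scal_K$, of relative dimension $d\geq1$. It is smooth, and projective because $\omega$ is ample. Let $S$ be its special fiber, $S_\mu\subset S$ the $\mu$-ordinary locus, and $F$ the absolute Frobenius.

Let $P$ be the stabilizer of the Hodge filtration. Choose a Borel pair $(B,T)$ over $\FF_p$ with $B\subset P$ and $T\subset L$. The roots of $B$ are called positive; this is opposite to the convention of \cite{KW}. Let $\rho$ be their half-sum, $W$ the Weyl group, and $\rho_L$, $W_L$ the same objects for $L$. The action of Frobenius on $X^*(T)$ is denoted by $\sigma$.

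We call the roots of $R_u(P)$ \emph{noncompact}. A simple factor of $G^{\rm ad}_k$ on which $\mu$ is nontrivial has exactly one noncompact simple root $\alpha$. It is long and has multiplicity one in the highest root. Let $\varpi_\alpha$ be the corresponding fundamental weight. Such a factor is of classical type, and inspection shows:
\begin{equation}\label{types}
\text{it has at most $h^2/4$ noncompact roots, and its index of connection $f$ satisfies $2\leq f\leq h$.}
\end{equation}
The \emph{coordinates} of $\lambda\in X^*(L)_\QQ$ are the numbers $\langle\lambda,\alpha^\vee\rangle$ for noncompact simple $\alpha$. Then $\lambda$ is \emph{$\mathcal Z$-ample} if its coordinates are positive, and dominant if they are non-negative.

The Hodge filtration attaches to a $P$-module $V$ a vector bundle $\Vscr(V)$. The Kodaira--Spencer map identifies the tangent bundle with $\Vscr(\gp)$ (\cite[\S1.5, \S2.3]{Ki1}), and $R_u(P)$ acts trivially on $\gp$. Hence $\Omega^d=\Vscr(\kappa)$ with $\kappa=2\rho-2\rho_L$. The coordinate of $\kappa$ in a simple factor is its dual Coxeter number $h^\vee\leq h$.

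The letter $v$ indexes the $\FF_p$-simple factors $G_v$ of $G^{\rm ad}$ on which $\mu$ is nontrivial. Let $d_v$ be the number of noncompact roots of $G_v$, and let $\varpi_v$ be the sum of the $\varpi_\alpha$ belonging to $G_v$. For a set $\Sigma$ of such factors, let $G_\Sigma$ be their product and $d_\Sigma$, $\varpi_\Sigma$ the corresponding sums. We write numerical classes additively and identify a rational character with its class on $S$.

\subsection{Hasse divisors}\label{divisors}
Put $L_0=\bigcap_i\sigma^iL$. By definition $N_\mu$ is the exponent of $\Hom(L_0(\FF_p),k^\times)$. Let $\Lambda\subset X^*(L)$ be the group of characters trivial on $L_0(\FF_p)$; it contains $N_\mu X^*(L)$. By \cite[\S3.2, \S3.3]{KW}, $\Vscr(\lambda)$ has a nonzero section over the open stratum exactly when $\lambda\in\Lambda$. Normalize this section by the value $1$ at $1\in G$ and call it $\Ha_\lambda$. It is multiplicative in $\lambda$. Therefore $\lambda\mapsto\Div(\Ha_\lambda)$ extends to a linear map $D$ from $X^*(L)_\QQ$ to $\QQ$-divisors supported on $S\setminus S_\mu$.

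\begin{lemma}\label{div}
\begin{enumerate}
\item If $\lambda$ is dominant, $D(\lambda)$ is effective. If $\lambda$ is $\mathcal Z$-ample, its support is $S\setminus S_\mu$. The divisor $D(\lambda)$ depends only on the coordinates of $\lambda$.
\item If $p>h$ and $\sigma^r\alpha=\alpha$, then $D((p^r-1)\varpi_\alpha)$ is an integral divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mathcal Z$-ample $\lambda$, (1) is \cite[Th.~1]{KW}. The dominant case follows by continuity. If the coordinates vanish, both $D(\lambda)$ and $D(-\lambda)$ are effective, hence zero.

The divisor in (2) comes from a $\QQ$-divisor on $G^{\rm ad}$. Its pull-back to $G^{\rm sc}$ is integral: there $\varpi_\alpha$ is a character defined over $\FF_{p^r}$, so $(p^r-1)\varpi_\alpha$ lies in the group $\Lambda$ of $G^{\rm sc}$. Finally $G^{\rm sc}\to G^{\rm ad}$ is \'etale for $p>h$.
\end{proof}

Let $r_v$ be the largest size of the $\sigma$-orbit of a noncompact simple root of $G_v$. The sizes of the other such orbits divide $r_v$, and so does the number of simple factors of $G_{v,k}$.

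\begin{lemma}\label{Nmu}
\begin{enumerate}
\item $p-1$ divides $N_\mu$, and $p^{r_v}-1$ divides $r_vN_\mu$.
\item If $\mu$ is not defined over $\FF_p$, then $N_\mu\geq(p^2-1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Cor.~2.3.3]{KW}, $N_\mu$ kills the cokernel of $\chi\mapsto\chi\circ\varphi-\chi$ on $X^*(L_0)$, where $\varphi$ is the Frobenius isogeny. So $N_\mu/(p\xi-1)$ is an algebraic integer for each eigenvalue $\xi$ of $\sigma$ on $X^*(L_0)$. Every $r_v$-th root of unity occurs, since $\sigma$ permutes the weights $\sigma^i\varpi_\alpha\in X^*(L_0)_\QQ$. Taking $\xi=1$, and using $\sum_{\xi^r=1}(p\xi-1)^{-1}=r/(p^r-1)$, we get (1).

In (2) there is an eigenvalue $\xi\neq1$, because $\mu$ is central in $L_0$. Then
\[
\frac{N_\mu}{p-1}-\frac{\xi N_\mu}{p\xi-1}=\frac{N_\mu(\xi-1)}{(p-1)(p\xi-1)}
\]
is a nonzero algebraic integer, so one of its conjugates has absolute value $\geq1$. We conclude by the inequality $|p\xi-1|\geq\frac{p+1}2|\xi-1|$, valid for $|\xi|=1$.
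\end{proof}

\subsection{Positivity}
We use the following case of \cite[Th.~3.2.3]{GK}. Its hypothesis is the condition ``orbitally $p$-close''.

\begin{theorem}[Goldring--Koskivirta]\label{strata}
Let $\lambda$ be a $\mathcal Z$-ample rational character for $G_\Sigma$, such that any two coordinates in the same $G_v$ have ratio at most $p-1$. For some $n\geq1$, every zip stratum of $G_\Sigma$ is the non-vanishing locus of a section of $\Vscr(n\lambda)$ on its closure.
\end{theorem}

Such a $\lambda$ is nef on $S$, since a multiple of it has a nonzero section on every curve. In particular each $\varpi_v$ is nef. If all $c_v$ are positive, then $\sum c_v\varpi_v-\epsilon\lambda_\omega$ is nef for small $\epsilon>0$, so $\sum c_v\varpi_v$ is ample.

Recall Fujita's theorem (\cite{Fu}). Given a coherent sheaf $\Fcal$ and an ample $H$ on a projective $k$-scheme, there is $m$ such that $H^i(\Fcal\otimes\Mscr)=0$ for $i>0$ and all line bundles $\Mscr$ with $\Mscr-mH$ nef. We need a partial version, in the style of \cite{Ku}.

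\begin{lemma}\label{partial}
Let $Z\to S$ be projective, $H$ ample on $Z$, and $\Fcal$ coherent on $Z$. There is $m$ with the following property. If $\Mscr$ is a line bundle such that $\Mscr-mH+b\varpi_\Sigma$ is nef for some $b\geq0$, then $H^i(Z,\Fcal\otimes\Mscr)=0$ for $i>d_\Sigma$.
\end{lemma}

\begin{proof}
The zip strata of $G_\Sigma$ have lengths $0,\dots,d_\Sigma$. We prove vanishing for $i>l$ when the support of $\Fcal$ maps to the strata of length $\leq l$, by induction from the empty case $l=-1$. By d\'evissage, we may take for $\Fcal$ a line bundle on an integral closed subscheme. Apply Th.~\ref{strata} to the stratum containing its generic point. We get
\[
0\to\Fcal\to\Fcal\otimes\Vscr(n\varpi_\Sigma)\to\Fcal'\to0
\]
with $\Fcal'$ supported in length $\leq l-1$. The condition on $\Mscr$ is stable under twisting by $\Vscr(n\varpi_\Sigma)$. By induction, for $m$ large and $i>l$, the group $H^i(\Fcal\otimes\Mscr)$ therefore injects into $H^i(\Fcal\otimes\Mscr\otimes\Vscr(jn\varpi_\Sigma))$ for all $j\geq0$. This vanishes for $jn\geq b$ by Fujita's theorem.
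\end{proof}

\section{Finite covers}

\subsection{Duality and Frobenius}
A \emph{finite cover} is a finite surjective morphism from a normal integral scheme. We write $\bar t$ for the restriction to $S$ of a cohomology class $t$ on $\Scal$.

\begin{lemma}\label{dual}
A section $f\in H^0(S,\Vscr(\kappa+\nu))$ lifts if and only if $f\bar t=0$ in $H^d(S,\Omega^d)$ for every torsion element $t\in H^d(\Scal,\Vscr(-\nu))$.
\end{lemma}

\begin{proof}
Put $M=H^d(\Scal,\Vscr(-\nu))$. Duality identifies the reduction map with $\Hom(M,\Zb)\to\Hom(M,k)$.
\end{proof}

\begin{theorem}[{Bhatt, \cite[Th.~1.2]{Bh}}]\label{bhatt}
Let $X'$ be a finite cover of $\Scal$, let $\Ascr$ be ample on $X'$, and let $n\geq1$. Pull-back to a suitable finite cover of $X'$ kills the torsion of $H^d(X',\Ascr^{-1})$ and the group $H^{d-1}(X'/p^n,\Ascr^{-1})$.
\end{theorem}

The Cartier operator $\Car\colon F_*\Omega^d\to\Omega^d$ is dual to Frobenius. The next lemma is a standard argument from tight closure theory.

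\begin{lemma}\label{tight}
Let $\Ascr$ be an ample line bundle on $S$.
\begin{enumerate}
\item Let $x\in H^d(S,\Ascr^{-1})$ and let $C$ be an effective divisor. If $F^{e*}x$ maps to zero in $H^d(S,\Ascr^{-p^e}(C))$ for all large $e$, then $F^{e*}x=0$ for some $e$.
\item There is $m_0\geq1$, depending only on $S$, such that if $\Ascr-m_0\omega$ is nef, then $H^d(S,\Ascr^{-1})$ injects into $H^d(S',\Ascr^{-1})$ for every finite cover $g\colon S'\to S$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $S$ is smooth, $\Car^n\colon F^n_*(\Omega^d(-C))\to\Omega^d$ is surjective for some $n$. After twisting by $\Ascr^{p^e}$ with $e$ large, it is surjective on global sections. Dually, $H^d(\Ascr^{-p^e})\to H^d(\Ascr^{-p^{e+n}}(C))$ is injective. This proves (1).

By Fujita's theorem, choose $m_0$ such that $H^1(\ker(\Car)\otimes\Ascr)=0$ whenever $\Ascr-m_0\omega$ is nef. For such $\Ascr$, all powers of Frobenius are injective on $H^d(\Ascr^{-1})$. For a suitable $C$, the inclusion $\Ocal_S\to\Ocal_S(C)$ factors through $g_*\Ocal_{S'}$. If $g^*x=0$, then $g^*F^{e*}x=0$ for all $e$, so (1) applies and gives $x=0$.
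\end{proof}

\subsection{The Hodge--Tate period map}

\begin{proposition}\label{HT}
Let $\lambda\in\Lambda$ be dominant and $n\geq1$. There exist a finite cover $X'$ of $\Scal$, a reduced irreducible component $S'$ of $X'_k$, and $s\in H^0(X'/p^n,\Vscr(\lambda))$ with $s|_{S'}=\Ha_\lambda$.
\end{proposition}

\begin{proof}
Let $\Scal_\infty$ be the perfectoid Shimura variety over $\CC_p$, and $\Acal$ the universal abelian scheme. By \cite[Th.~2.1.3, \S2.3]{CS}, the Hodge--Tate filtration is a reduction of the trivial $G$-torsor on $\Scal_\infty$ to the parabolic opposite to $P$. Its Levi quotient is canonically the $L$-torsor of the Hodge filtration, once Tate twists are trivialized. The irreducible representation $V$ of highest weight $\lambda$ has $\lambda$ as a quotient for the opposite parabolic. So every $u\in V(\CC_p)$ gives a section $s_u$ of $\Vscr(\lambda)$ on $\Scal_\infty$, and these sections generate. The value of $s_u$ at a point depends only on $\Acal[p^\infty]$ at that point, with its tensors and the trivialization of its Tate module.

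\emph{Step 1: passage to finite covers.} Let $\Scal^+$ be the normalization of $\Scal$ in an algebraic closure of its function field. It is a scheme over the integral closure $\overline\Ocal\subset\CC_p$ of $\Zb$. Lift its generic fiber to the tower of all levels at $p$. For an affine open $\Spec R\subset\Scal$ meeting $S$, the $p$-adic completion of $R^+$ is perfectoid, so its adic generic fiber maps to $\Scal_\infty$. Pulling back a suitable $s_u$ and scaling $u$ by a power of $p$, we obtain a nonzero element
\[
s\in\varprojlim_nH^0(\Scal^+/p^n,\Vscr(\lambda)).
\]
Each reduction of $s$ is defined on a finite cover $X'$. Take one which is nonzero, and choose $a\in\overline\Ocal$ whose valuation is the least valuation of $s$ along a component of $X'_k$. By normality $a$ divides $s$. Replace $u$ by $u/a$ and enlarge $X'$. Then $s$ is nonzero on a reduced component $S'$ of $X'_k$. It remains to show that $s/\Ha_\lambda$ is constant on $S'$, for then we may rescale $u$ and take a larger cover for the given $n$.

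\emph{Step 2: a finite set of values.} Let $\tilde x\in\Scal(\Zb)$ lift $x\in S_\mu(k)$, and use a lift of $\Ha_\lambda(x)$ to trivialize $\Vscr(\lambda)$ at $\tilde x$. The fiber of $\Scal_\infty$ over $\tilde x$ is a $K_p$-torsor on which $s_u$ is continuous. Its values form a compact subset of $\CC_p$. Those lying in $\Ocal_{\CC_p}$ thus reduce to a finite set $I(\tilde x)\subset k$.

Fix one such $\tilde x_0$, lifting $x_0$. For any $x\in S_\mu(k)$, the Dieudonn\'e modules at $x$ and $x_0$ are isomorphic compatibly with their tensors (\cite[Th.~1.2]{Wo}). Transport the Hodge filtration of $\tilde x_0$ by this isomorphism. By Kisin's description of the complete local rings (\cite[\S1.1, \S1.3]{Ki2}), it comes from a lift $\tilde x\in\Scal(\Zb)$ of $x$. Grothendieck--Messing theory gives $\Acal_{\tilde x}[p^\infty]\simeq\Acal_{\tilde x_0}[p^\infty]$. This isomorphism respects the crystalline tensors, and hence the \'etale tensors by the comparison isomorphism. It identifies the $G$-zips at $x$ and $x_0$, and hence the values of $\Ha_\lambda$. Therefore $I(\tilde x)=I(\tilde x_0)$.

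Let $x'\in S'(k)$ lie over $x$. By going-down for $\Scal^+\to\Scal_{\overline\Ocal}$, some $\overline\Ocal$-point of $\Scal^+$ lies over $\tilde x$ and specializes to $x'$. So $(s/\Ha_\lambda)(x')\in I(\tilde x_0)$. A rational function on $S'$ which takes finitely many values on a dense open set is constant.
\end{proof}

\subsection{Powers of Hasse invariants}

\begin{theorem}\label{powers}
Let $\Ha_\lambda$ be a Hasse invariant. If $\lambda$ is $\mathcal Z$-ample, then $\Ha_\lambda^m$ lifts for all large $m$. Otherwise no positive power of $\Ha_\lambda$ lifts.
\end{theorem}

\begin{proof}
Let $\lambda$ be $\mathcal Z$-ample. Choose a multiple $\beta\in\Lambda$ of $\lambda_\omega$ so large that Lem.~\ref{tight}(2) applies to $\Ascr=\Vscr(\beta-\kappa)$. For large $m$, the character $\lambda'=m\lambda-\beta$ is dominant.

Let $t\in H^d(\Scal,\Vscr(\kappa-m\lambda))$ be killed by $p^n$. Then $\bar t=\partial y$ for some $y\in H^{d-1}(\Scal/p^n,\Vscr(\kappa-m\lambda))$, where $\partial$ is the boundary map of $0\to\Ocal/p\to\Ocal/p^{n+1}\to\Ocal/p^n\to0$. Apply Prop.~\ref{HT} to $\lambda'$ and $n+1$. By Th.~\ref{bhatt}, the class $sy\in H^{d-1}(X'/p^n,\Ascr^{-1})$ dies on a finite cover, and so does $s\bar t=\partial(sy)$. Hence $\Ha_{\lambda'}\bar t\in H^d(S,\Ascr^{-1})$ dies on a finite cover of $S$, and is zero by Lem.~\ref{tight}(2). Multiplying by $\Ha_\beta$ gives $\Ha_\lambda^m\bar t=0$, and Lem.~\ref{dual} applies.

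Conversely, suppose that a power lifts. We then get an effective divisor $Z$ of class $m\lambda$ on $\Scal_\CC=\Gamma\backslash\prod_\alpha X_\alpha$. Let $d_\alpha=\dim X_\alpha$, and let $\eta_\alpha$ be the invariant K\"ahler form of $X_\alpha$ representing $\varpi_\alpha$. The non-negative number
\[
\int_Z\eta_\alpha^{d_\alpha-1}\prod_{\alpha'\neq\alpha}\eta_{\alpha'}^{d_{\alpha'}}
\]
is a positive multiple of $\langle\lambda,\alpha^\vee\rangle$. It is zero exactly when $Z$ is a union of leaves in the direction $X_\alpha$. An irreducible lattice projects densely to every proper subproduct. So in that case $Z$ is a union of leaves in all directions belonging to the same $\QQ$-simple factor, and all coordinates of $\lambda$ in that factor vanish. A power of $\Ha_\lambda$ then comes, up to a unit, from the zip stack of the other factors. Its non-vanishing locus is larger than the open stratum, a contradiction.
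\end{proof}

\subsection{Torsion classes}
We can now extract roots, which allows rational weights. Put $C=\lceil D(\lambda_\omega)\rceil$.

\begin{proposition}\label{key}
Let $\nu\in X^*(L)$, and let $a\in X^*(L)_\QQ$ be ample on $S$ with $\nu-a$ dominant. Let $t\in H^d(\Scal,\Vscr(-\nu))$ be torsion. For all large $q=p^e$, the class $F^{e*}\bar t$ maps to zero in
\[
H^d\bigl(S,\Vscr(-q\nu)(\lceil qD(\nu-a)\rceil+C)\bigr).
\]
\end{proposition}

\begin{proof}
The inverse of this line bundle has class $qa$ up to a bounded error, so Lem.~\ref{tight}(2) applies to it for large $q$. It is therefore enough to prove the vanishing on a finite cover of $S$.

For large $q$, the weight $a'=a-\lambda_\omega/q$ is ample on $S$, hence on $\Scal$. Moreover $\nu-a'$ is $\mathcal Z$-ample. By Th.~\ref{powers}, some $\Ha_{m(\nu-a')}$ lifts to a section $f$. On a finite cover $X'$ we have $\Div(f)=mZ$ with $Z$ an effective Cartier divisor. The line bundle $\Vscr(\nu)(-Z)$ is ample, since its $m$-th power is $\Vscr(ma')$. By Th.~\ref{bhatt}, after enlarging $X'$, the torsion class $t$ dies in $H^d(X',\Vscr(-\nu)(Z))$.

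Restrict to the normalization $S'$ of a component of $X'_k$ and apply $F^{e*}$. We find that $F^{e*}\bar t$ dies in $H^d(S',\Vscr(-q\nu)(qZ))$. Finally $qZ|_{S'}$ is the pull-back of $qD(\nu-a)+D(\lambda_\omega)$, which is at most $\lceil qD(\nu-a)\rceil+C$.
\end{proof}

\section{Injectivity of Frobenius}

In this section we assume $p>h$.

\subsection{Splitting the Cartier operator}
For an $L$-dominant weight $\chi$, let $\nabla(\chi)$ be the induced $L$-module and $V(\chi)$ its simple submodule. A module is \emph{good} if it has a filtration by modules $\nabla(\chi)$. Let $L_1$ be the Frobenius kernel of $L$.

\begin{lemma}\label{kostant}
The $L$-module $\wedge^j(\gp)$ is good. For $j>0$ one has $H^*(L_1,\wedge^j(\gp))=0$.
\end{lemma}

\begin{proof}
By Kostant's theorem (\cite{Kos}), this module has the character of $\bigoplus\nabla(w\rho-\rho)$, where $w$ has length $j$ and $w\rho$ is $L$-dominant. These weights lie in the lowest alcove of $L$, so the summands are simple (\cite[II.5.6]{Ja}) and are the composition factors.

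Suppose that one of them lies in the principal block of $L_1$. Then $w\rho-w'\rho\in pX^*(T)$ for some $w'\in W_L$ (\cite[II.9.22]{Ja}). The pairings of $\rho-w'^{-1}w\rho$ with simple coroots are divisible by $p$ and have absolute value at most $h$. So they vanish and $w=w'$. As $w\rho$ is $L$-dominant, this forces $w=1$.
\end{proof}

\begin{proposition}\label{split}
The map $F_*\Omega^\bullet_S\to\Omega^d_S[-d]$ given by $\Car$ has a section in the derived category of $\Ocal_S$-modules.
\end{proposition}

\begin{proof}
We use higher stacks for the fpqc topology. For a vector bundle $V$, let $V^\sharp$ be the divided power hull of its zero section. Let $\WW$ denote Witt vectors; in this proof quotients by $p$ are derived. The sheaf $R\mapsto\WW(R)/p$ on $k$-algebras has $\pi_0=\GG_a$ and $\pi_1=\GG_a^\sharp$. The stack $\Gcal\colon R\mapsto S(\WW(R)/p)$ is a gerbe over $S$ banded by $T_S^\sharp$, and the direct image of $\Ocal_\Gcal$ is $F_*\Omega_S^\bullet$ (\cite[Prop.~5.12]{BL}, \cite[\S3]{Pe}).

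The map $\WW(R)/p\to R/p$ induces the natural map $\GG_a^\sharp\to\GG_a$ on $\pi_1$. Hence the $T_S$-gerbe induced by $\Gcal$ is $R\mapsto S(R/p)$. It is trivialized by the section $S(R)=\Scal(R)\to\Scal(R/p)=S(R/p)$.

Put $V=\gp$. Let $\Bcal$ classify triples consisting of an $L$-torsor, a gerbe banded by the corresponding twist of $V^\sharp$, and a trivialization of the induced $V$-gerbe. We have just defined a map $S\to\Bcal$. Let $\Kcal$ be the direct image on $\Bcal$ of the structure sheaf of the universal gerbe. Cohomology of $V^\sharp$ is computed by the Koszul complex, so $H^j(V^\sharp,k)=\wedge^jV^*$. Two trivializations of a gerbe are locally isomorphic. It follows that $\Kcal$ commutes with base change, and that $\mathcal H^j(\Kcal)$ is the bundle attached to the $L$-module $\wedge^jV^*$.

The obstruction to splitting $\Kcal\to\mathcal H^d(\Kcal)[-d]$ lies in $\Hom(\mathcal H^d(\Kcal)[-d],(\tau_{<d}\Kcal)[1])$. So it suffices to prove $R\Gamma(\Bcal,\wedge^jV)=0$ for $j>0$.

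The trivial gerbe defines a cover $BL\to\Bcal$. The terms of its \v Cech nerve are the stacks $[V^n/((V^\sharp)^n\rtimes L)]$ for $n\geq0$, with $V^\sharp$ acting by translations. Now $H^i((V^\sharp)^n,k[V^n])=H^i_{\rm dR}(V^n)$. By the Cartier isomorphism, $L_1$ acts trivially on this space. Lem.~\ref{kostant} gives
\[
H^*(L_1,H^i_{\rm dR}(V^n)\otimes\wedge^jV)=0.
\]
By the Hochschild--Serre spectral sequence, $\wedge^jV$ has no cohomology on any term of the nerve, hence none on $\Bcal$.
\end{proof}

\subsection{Flag bundles}
Let $\overline L$ and $\overline T$ be the images of $L$ and $T$ in the product of the simple factors of $G_k^{\rm ad}$ on which $\mu$ is nontrivial. They decompose as $\prod_v\overline L_v$ and $\prod_v\overline T_v$. Let $\pi\colon Y\to S$ be the flag bundle of the $\overline L$-torsor on $S$. It carries line bundles $\Lscr(\chi)$ for $\chi\in X^*(\overline T)$. For $L$-dominant $\chi$ we have $R\pi_*\Lscr(\chi)=\Vscr(\nabla(\chi))$ by Kempf's theorem, and $\Lscr(\chi)$ is a quotient of $\pi^*\Vscr(V(\chi))$.

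Let $\|\chi\|$ be the maximum of $|\langle\chi,\gamma^\vee\rangle|$ over the long roots $\gamma$. This norm is invariant under $W$ and $\sigma$, and $\|\varpi_v\|=1$. The next lemma compares the two filtrations of a $G$-zip; see \cite{Al} for related positivity results.

\begin{lemma}\label{nef}
Let $\chi\in X^*(\overline T_v)$, and let $c\geq0$ be such that $\chi+c\varpi_v$ is dominant. Then
\[
\Lscr(\chi)+\Bigl(c+\frac{c+\|\chi\|}{p-2}\Bigr)\varpi_v
\]
is nef on $Y$.
\end{lemma}

\begin{proof}
Fix a smooth proper curve mapping to $Y$, and let $\delta\geq0$ be the degree of $\varpi_v$ on it. Let $V$ be a module for the image of $P$ in $G_v$. Let $\|V\|$ be the largest norm of a weight of $V$. Let $\slope(V)$ be the limit of $p^{-e}$ times the minimal slope of $F^{e*}\Vscr(V)$ on the curve. On a curve the $P$-torsor reduces to $B$. Hence there is a smallest $M\geq0$ with $\slope(V)\geq-M\|V\|$ for all $V$. It suffices to test this inequality on simple modules.

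Let $\chi$ be any weight of $G_v$ with $\chi+c\varpi_v$ dominant, and assume first that $c\varpi_v$ is a character. Let $V'$ be the simple $G_v$-module of highest weight $\chi+c\varpi_v$. It has $V(\chi+c\varpi_v)$ as a quotient for the parabolic opposite to $P$ (\cite[II.2.11]{Ja}). The conjugate filtration of the $G$-zip therefore exhibits $F^*\Vscr(V(\chi+c\varpi_v))$ as a quotient of $\Vscr({}^\sigma V')$. Since $\|{}^\sigma V'\|\leq\|\chi\|+c$, we get
\begin{equation}\label{contract}
p\bigl(\slope(V(\chi))+c\delta\bigr)\geq-M(\|\chi\|+c).
\end{equation}
For arbitrary $c$, apply this to $p^e\chi$, round $p^ec$ up by a bounded amount, and let $e\to\infty$.

Noncompact simple roots are long, so $c=\|\chi\|$ is allowed for every $L$-dominant $\chi$. This gives $M\leq\delta+2M/p$, that is, $M\leq p\delta/(p-2)$. Substituting in \eqref{contract} proves the lemma, because $\deg\Lscr(\chi)\geq\slope(V(\chi))$.
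\end{proof}

\subsection{A vanishing theorem}
Define
\[
b_v=\frac{p+1}{p-2}\Bigl(\frac{p}{p-1}\,h+(h-2)\,d_v\Bigr).
\]

\begin{theorem}\label{vanish}
Let $\Bscr$ be a line bundle on $S$ such that $\Bscr-\sum_vb_v\varpi_v$ is ample. Then $H^i(S,\Omega^j\otimes\Bscr)=0$ for all $i>0$ and all $j$.
\end{theorem}

\begin{proof}
Let $\rho_v$ be the half-sum of the positive roots of $\overline L_v$. The Steinberg module $\mathrm{St}_v=\nabla((p-1)\rho_v)$ is self-dual, so $U_v=\mathrm{St}_v\otimes\mathrm{St}_v$ maps onto $k$. We obtain an exact bar complex $\cdots\to U_v^{\otimes2}\to U_v\to k\to0$. The tensor product over $v$ is a left resolution of $k$. Its term of degree $n$ is the sum of the modules
\[
U(\mathbf n)=\bigotimes_vU_v^{\otimes(n_v+1)},\qquad |\mathbf n|=\sum_v n_v=n.
\]
Let $V$ be a good $\overline L$-module and $V^{[1]}$ its Frobenius twist, so that $F^*\Vscr(V)=\Vscr(V^{[1]})$. The module $V^{[1]}\otimes\bigotimes_v\mathrm{St}_v$ is good, and tensor products of good modules are good (\cite[II.3.19, II.4.21]{Ja}). Hence
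\[
V'=V^{[1]}\otimes\wedge^l(\gp)\otimes U(\mathbf n)
\]
is good for all $l$ and $\mathbf n$.

\emph{Step 1: iteration.} Suppose that $H^i(\Omega^d\otimes\Vscr(V)\otimes\Bscr^q)\neq0$. By Prop.~\ref{split}, the de Rham complex of $F^*(\Vscr(V)\otimes\Bscr^q)$ has hypercohomology in degree $d+i$. So $H^{i+l}(\Omega^{d-l}\otimes\Vscr(V^{[1]})\otimes\Bscr^{pq})\neq0$ for some $l\geq0$. The left resolution then gives, for some $\mathbf n$,
\[
H^{i+l+|\mathbf n|}(\Omega^d\otimes\Vscr(V')\otimes\Bscr^{pq})\neq0.
\]
Assume that the theorem fails. Start from $V=\wedge^{d-j}(\gp)$, iterate $e$ times, and take a graded piece of a good filtration. We obtain an $L$-dominant weight $\chi_e=\sum_v\chi_{e,v}$ with
\begin{equation}\label{nonzero}
H^{i_e}\bigl(Y,\pi^*(\Omega^d\otimes\Bscr^{p^e})\otimes\Lscr(\chi_e)\bigr)\neq0,\qquad i_e>\sum_vJ_v.
\end{equation}
Here $J_v$ is the sum of the $e$ integers $n_v$ that occurred. Put $\Sigma=\{v: J_v\geq d_v\}$. Then $i_e>d_\Sigma$.

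\emph{Step 2: size of the weights.} Say that a weight $\chi$ of $\overline T_v$ has \emph{size at most $c$} if $\|\chi\|\leq2c$ and $\langle\chi,\alpha^\vee\rangle\geq-c$ for all noncompact simple $\alpha$. Sizes are subadditive. For a long positive root $\gamma$ we have $1\leq\langle\rho,\gamma^\vee\rangle\leq h^\vee-1$, with equality on the right only for the highest root.

A weight of $\wedge^l(\gp)$ lies in $-\rho+\mathrm{conv}(W\rho)$, so its components have size at most $h$. From $2\rho_L=2\rho-\kappa$ we get $|\langle2\rho_v,\gamma^\vee\rangle|\leq h-2$ for long noncompact $\gamma$. For long roots of $\overline L_v$ we get $|\langle2\rho_v,\gamma^\vee\rangle|\leq2(h-2)$. The weights of $U_v$ lie in the convex hull of $2(p-1)W_L\rho_v$, so they have size at most $(p-1)(h-2)$. Summing over the $e$ steps, $\chi_{e,v}$ has size at most
\[
p^e\Bigl(\frac p{p-1}\,h+(h-2)(1+J_v)\Bigr).
\]
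By Lem.~\ref{nef}, an $L$-dominant weight of size at most $c$ becomes nef after adding $\frac{p+1}{p-2}c\,\varpi_v$. For $v\notin\Sigma$, adding $p^eb_v\varpi_v$ to $\chi_{e,v}$ is therefore enough.

\emph{Step 3: conclusion.} Pass to a subsequence along which $\Sigma$ is constant and, for each simple root $\gamma$ of $\overline L$, the number $\langle\chi_e,\gamma^\vee\rangle$ is constant or tends to infinity. Let $\chi$ be its first term. Let $Y'$ be the partial flag bundle whose Levi subgroup has the simple roots of the first kind. By Kempf's theorem, the group \eqref{nonzero} is $H^{i_e}(Y',\Fcal\otimes\Mscr_e)$. Here $\Fcal$ is the direct image of $\pi^*\Omega^d\otimes\Lscr(\chi)$, and $\Mscr_e=\Bscr^{p^e}\otimes\Lscr(\chi_e-\chi)$.

Choose an ample line bundle $H=\Lscr(\eta)\otimes\omega^{m'}$ on $Y'$, and let $m$ be given by Lem.~\ref{partial}. For large $e$, the weight $\chi_e-\chi-m\eta$ is $L$-dominant, and it differs from $\chi_e$ by a fixed weight. Apply Step 2 to it. The bounded error and the term $mm'\omega$ are absorbed by $p^e(\Bscr-\sum b_v\varpi_v)$. Hence $\Mscr_e-mH+b\varpi_\Sigma$ is nef for large $e$ and some $b\geq0$. As $i_e>d_\Sigma$, Lem.~\ref{partial} contradicts \eqref{nonzero}.
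\end{proof}

\begin{corollary}\label{inj}
If $\Ascr$ is a line bundle on $S$ and $\Ascr-\sum_v(b_v/p)\varpi_v$ is ample, then all powers of Frobenius are injective on $H^d(S,\Ascr^{-1})$.
\end{corollary}

\begin{proof}
The hypothesis passes from $\Ascr$ to $\Ascr^p$, so it suffices to treat $F$ itself. Its dual is the composite
\[
H^0(\Omega^d\otimes\Ascr^p)\to\mathbb H^d(F_*\Omega^\bullet\otimes\Ascr)\to H^0(\Omega^d\otimes\Ascr).
\]
The first map is onto because $H^i(\Omega^{d-i}\otimes\Ascr^p)=0$ for $i>0$ (Th.~\ref{vanish}). The second is onto by Prop.~\ref{split}.
\end{proof}

\section{Lifting Hasse invariants}

\subsection{Main result}

\begin{theorem}\label{main}
If $p>h+1$ and $\lambda\in X^*(L)$ is $\mathcal Z$-ample, then $\Ha_{N_\mu\lambda}$ lifts.
\end{theorem}

The proof has two cases, according to whether $\mu$ is defined over $\FF_p$. With our choice of $(B,T)$, this is equivalent to the same condition on its conjugacy class.

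\subsection{The ordinary case}

\begin{theorem}\label{ordinary}
Let $p$ be odd and $\mu$ defined over $\FF_p$. If $\lambda\in\Lambda$ and $\nu=\lambda-\kappa$ is $\mathcal Z$-ample, then $\Ha_\lambda$ lifts.
\end{theorem}

\begin{proof}
The open stratum is the classifying stack of the constant group $L(\FF_p)$ (\cite[Lem.~3.2.1]{KW}). So the $G$-zip becomes constant on a connected finite \'etale cover $I$ of $S_\mu$. Each $\Vscr(V)$ is trivialized on $I$, and Hasse invariants are constant sections.

The abelian scheme $\Acal$ is ordinary over $I$. The invariant differentials of $\Acal$ and $\Acal^\vee$ fixed by Verschiebung are constant sections, and they generate $\omega_\Acal$ and $\omega_{\Acal^\vee}$. The Kodaira--Spencer map $\omega_\Acal\otimes\omega_{\Acal^\vee}\to\Omega^1_I$ is surjective. It comes from a map of $P$-modules, so it preserves constant sections. By \cite[Th.~3.7.1]{Ka2}, on each complete local ring it sends a product of fixed differentials to the logarithmic differential of a Serre--Tate coordinate. A suitable exterior product of $d$ such forms is therefore a constant generator $\theta$ of $\Omega^d_I$ with $\Car(\theta)=\theta$.

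Let $u$ be a constant generator of $\Vscr(\nu)$, and let $q=p^e\equiv1\pmod{N_\mu}$. Up to scalars, $\Ha_\lambda=\theta\otimes u$ and $\Ha_{(q-1)\nu}=u^{q-1}$. Hence
\begin{equation}\label{fixed}
\Car^e\bigl(\Ha_\lambda\Ha_{(q-1)\nu}\bigr)\in k^\times\Ha_\lambda.
\end{equation}
Let $t\in H^d(\Scal,\Vscr(-\nu))$ be torsion, and apply Prop.~\ref{key} with $a=\epsilon\lambda_\omega$ for a small rational $\epsilon>0$. Since $D(a)$ has support $S\setminus S_\mu$, we have $\lceil qD(\nu-a)\rceil+C\leq(q-1)D(\nu)$ for large $q$. Thus $\Ha_{(q-1)\nu}F^{e*}\bar t=0$. As $\Car$ is dual to Frobenius, \eqref{fixed} gives $\Ha_\lambda\bar t=0$. We conclude by Lem.~\ref{dual}.
\end{proof}

For $p>h+1$ we have $N_\mu\geq p-1>h$ by Lem.~\ref{Nmu}(1). So $N_\mu\lambda-\kappa$ is $\mathcal Z$-ample whenever $\lambda\in X^*(L)$ is. This proves Th.~\ref{main} when $\mu$ is defined over $\FF_p$.

\subsection{The general case}
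Assume that $p\geq h+2$, so that $p\geq5$, and that $\mu$ is not defined over $\FF_p$. Write $N=N_\mu$. Let $f_v$ be the index of connection of a simple factor of $G_{v,k}$, and put
\[
R_v=\max(r_v,2),\qquad e_v=\min(R_v,f_v),\qquad c_v=R_v(p-1)^2/4.
\]

\begin{lemma}\label{numbers}
One has $h+b_v/p<c_v$ and $(p-2)c_v\leq(p-1-e_v)N$.
\end{lemma}

\begin{proof}
Write $R=R_v$. By \eqref{types}, $d_v\leq Rh^2/4$. Using $h\leq p-2$, we find
\[
h+\frac{b_v}p\leq p-2+\frac{p+1}{p-1}+\frac{R(p+1)(p-2)(p-4)}{4p}\leq p-\frac12+\frac R4(p-2)(p-3).
\]
This is less than $c_v$, because $\frac R4(3p-5)\geq\frac{3p-5}2>p-\frac12$.

By Lem.~\ref{Nmu}, $N\geq(p^R-1)/R$. So the second inequality follows from
\[
4(p-1-e_v)(p^R-1)\geq R^2(p-2)(p-1)^2.
\]
For $R=2$ this reads $(p-3)(p+1)\geq(p-2)(p-1)$. For $R=3$ it follows from $4(p-4)(p^2+p+1)\geq9(p-2)(p-1)$. Both hold for primes $p\geq5$. For $R\geq4$, use $e_v\leq h\leq p-2$ and $4(p^R-1)\geq4^{R-2}(p-1)^3\geq R^2(p-1)^3$.
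\end{proof}

Let $\alpha$ be a noncompact simple root of $G_v$. The divisor $D(Ne_v\varpi_\alpha)$ is integral. If $e_v=f_v$, this holds because $f_v\varpi_\alpha$ is a character. If $e_v=R_v$, it follows from Lem.~\ref{Nmu}(1) and Lem.~\ref{div}(2). Subtract non-negative multiples of these weights from $N\lambda$. We obtain $\beta\in X^*(L)_\QQ$ such that:
\begin{enumerate}
\item the coordinates of $\beta$ in $G_v$ lie in $[N,e_vN]$;
\item $N\lambda-\beta$ is dominant, and $D(\beta)$ and $Z=D(N\lambda-\beta)$ are integral effective divisors.
\end{enumerate}
The second inequality of Lem.~\ref{numbers} says that $e_vN-c_v\leq(p-1)(N-c_v)$. As $e_v\geq2$, it also gives $N>c_v$. Hence $\beta-\sum c_v\varpi_v$ is nef by Th.~\ref{strata}. By the first inequality, $\beta-\kappa-\sum(b_v/p)\varpi_v$ is ample.

Put $\nu=N\lambda-\kappa$ and $\Ascr=\Vscr(\nu)(-Z)$. This line bundle on $S$ has class $\beta-\kappa$, so it is ample and Cor.~\ref{inj} applies to it. Let $t\in H^d(\Scal,\Vscr(-\nu))$ be torsion, and let $x$ be the image of $\bar t$ in $H^d(S,\Ascr^{-1})$. By Prop.~\ref{key} with $a=\beta-\kappa$, the class $F^{e*}x$ dies in $H^d(\Ascr^{-p^e}(C))$ for all large $e$. By Lem.~\ref{tight}(1), a power of Frobenius kills $x$. So $x=0$ by Cor.~\ref{inj}.

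Since $\Div(\Ha_{N\lambda})\geq Z$, it follows that $\Ha_{N\lambda}\bar t=0$. By Lem.~\ref{dual}, this completes the proof of Th.~\ref{main}. \qed

\subsection{Counterexamples}

\begin{proposition}\label{counter}
Let $n\geq3$ and let $p$ be odd. There is a proper Shimura variety of PEL type with $G=GL_n\times\GG_m$ and signature $(1,n-1)$, together with a character $\lambda$ of coordinate $1$, such that $H^0(\Scal_K,\Vscr(m\lambda))=0$ for $0<m<n$. In particular $\Ha_{N_\mu\lambda}$ does not lift if $p\leq h=n$.
\end{proposition}

\begin{proof}
Choose a prime $\ell\neq p$ and an imaginary quadratic field in which $p$ and $\ell$ split. Take the division algebra of degree $n$ over this field with invariants $\pm1/n$ above $\ell$ and $0$ elsewhere. Let $\mathbf G$ be an associated unitary similitude group of signature $(1,n-1)$. Let $K$ be maximal at $\ell$, hyperspecial at $p$ and sufficiently small. Let $\Vscr(\lambda)$ be the rank one constituent of the Hodge vector bundle. We have $N_\mu=p-1$ by \cite[Cor.~3.2.5]{KW}, so only the vanishing needs proof.

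Embed the reflex field suitably in $\CC_\ell$. Each component of the Shimura variety then becomes $\Gamma\backslash\mathfrak H$, where $\mathfrak H\subset\mathbb P^{n-1}$ is Drinfeld's space and $\Gamma\subset PGL_n(\QQ_\ell)$ is a cocompact lattice (\cite[Th.~6.50]{RZ}). The inclusion of $\mathfrak H$ is the period map of the universal $\ell$-divisible group (\cite[Ch.~5]{RZ}). Hence $\Vscr(\lambda)$ pulls back to $\Ocal(-1)$, linearized by a lift of $\Gamma$ to $GL_n(\CC_\ell)$. Since $n\geq3$, the group $\Gamma$ has finite abelianization by Kazhdan's theorem. So $|\det|=1$ on this lift.

A section of $\Vscr(m\lambda)$ is thus a $\Gamma$-invariant analytic function $f(z_1,\dots,z_n)$, homogeneous of degree $-m$, defined where the $z_i$ are linearly independent over $\QQ_\ell$. The point $z$ defines a norm $a\mapsto|\sum a_iz_i|$ on $\QQ_\ell^n$. Let $\mathrm{vol}(z)$ be the induced norm of the standard generator of $\wedge^n\QQ_\ell^n$. The function $|f|\,\mathrm{vol}^{m/n}$ on $\mathfrak H$ is $\Gamma$-invariant, hence bounded.

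Fix $z_2,\dots,z_n$, and let $E\subset\CC_\ell$ be their $\QQ_\ell$-span. Then $\mathrm{vol}(z)$ is proportional to $\dist(z_1,E)$, so
\[
|f(z_1)|\leq c\cdot\dist(z_1,E)^{-m/n}
\]
for a constant $c$. Choose $r<R$ in $|\CC_\ell^\times|$ with $R\notin|E|$. The set $\{|z_1|\leq R,\ \dist(z_1,E)\geq r\}$ is a disc with finitely many holes of radius $r$. Consider the Mittag-Leffler decomposition of $f$ on it. Each principal part has norm at most $cr^{-m/n}$, so its value at $z_1$ is at most $cr^{1-m/n}/\dist(z_1,E)$. The remaining term is the non-negative part of the Laurent expansion on $|z_1|=R$, so it is bounded by $cR^{-m/n}$. Letting $r\to0$ and $R\to\infty$ gives $f=0$.
\end{proof}

\begin{rmk}\label{hilbert}
On a Hilbert modular variety, every weight with positive coordinates is $\mathcal Z$-ample, and the $q$-expansions of a Hasse invariant are nonzero constants. In characteristic zero, the action of the units forces a form of non-parallel weight to have constant term zero. So no power of a Hasse invariant of non-parallel weight lifts. Properness is therefore needed in Th.~\ref{powers}, Th.~\ref{main} and Th.~\ref{ordinary}.
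\end{rmk}

\begin{thebibliography}{BMP}

\bibitem[Al]{Al} T.~Alexandre, \emph{Vanishing results for the coherent cohomology of automorphic vector bundles over the Siegel variety in positive characteristic}, arXiv:2202.06691.

\bibitem[Ar]{Ar} D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for vector bundles}, Duke Math. J. \textbf{121} (2004).

\bibitem[Be]{Be} J.~Bella\"iche, \emph{Rel\`evement des formes modulaires de Picard}, J. London Math. Soc. \textbf{74} (2006).

\bibitem[Bh]{Bh} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral closures}, arXiv:2008.08070.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BMP]{BMP} B.~Bhatt, L.~Ma, Z.~Patakfalvi, K.~Schwede, K.~Tucker, J.~Waldron and J.~Witaszek, \emph{Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic}, Publ. Math. IH\'ES \textbf{138} (2023).

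\bibitem[BN]{BN} S.~B\"ocherer and S.~Nagaoka, \emph{On mod $p$ properties of Siegel modular forms}, Math. Ann. \textbf{338} (2007).

\bibitem[BoLi]{BoLi} G.~Bogo and Y.~Li, \emph{Partial Hasse invariants for genus zero curves in Hilbert modular varieties}, arXiv:2601.16929.

\bibitem[CS]{CS} A.~Caraiani and P.~Scholze, \emph{On the generic part of the cohomology of compact unitary Shimura varieties}, Ann. of Math. \textbf{186} (2017).

\bibitem[DI]{DI} P.~Deligne and L.~Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. \textbf{89} (1987).

\bibitem[Fu]{Fu} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in Lecture Notes in Math. 1016, Springer, 1983.

\bibitem[GK]{GK} W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019).

\bibitem[Go]{Go} E.~Goren, \emph{Hasse invariants for Hilbert modular varieties}, Israel J. Math. \textbf{122} (2001).

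\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Ka1]{Ka1} N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Ka2]{Ka2} N.~Katz, \emph{Serre--Tate local moduli}, in Lecture Notes in Math. 868, Springer, 1981.

\bibitem[Ki1]{Ki1} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[Ki2]{Ki2} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[Ko]{Ko} J.-S.~Koskivirta, \emph{The stack of $G$-zips is a Mori dream space}, arXiv:2402.09852.

\bibitem[KW]{KW} J.-S.~Koskivirta and T.~Wedhorn, \emph{Generalized $\mu$-ordinary Hasse invariants}, J. Algebra \textbf{502} (2018); arXiv:1406.2178.

\bibitem[Kos]{Kos} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961).

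\bibitem[Ku]{Ku} A.~K\"uronya, \emph{Positivity on subvarieties and vanishing of higher cohomology}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[LS]{LS} K.-W.~Lan and J.~Suh, \emph{Liftability of mod $p$ cusp forms of parallel weights}, Int. Math. Res. Not. (2011).

\bibitem[Pe]{Pe} A.~Petrov, \emph{Decomposition of de Rham complex for quasi-$F$-split varieties}, arXiv:2502.13356.

\bibitem[RZ]{RZ} M.~Rapoport and Th.~Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies 141, 1996.

\bibitem[Sc]{Sc} P.~Scholze, \emph{On torsion in the cohomology of locally symmetric varieties}, Ann. of Math. \textbf{182} (2015).

\bibitem[Wo]{Wo} D.~Wortmann, \emph{The $\mu$-ordinary locus for Shimura varieties of Hodge type}, arXiv:1310.6444.

\bibitem[Zh]{Zh} C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. \textbf{70} (2018).

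\end{thebibliography}

\end{document}
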